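\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\UU}{\mathcal U}
\newcommand{\Ss}{\mathcal S}
\newcommand{\KK}{\mathcal K}
\newcommand{\spfl}{\mathfrak{sf}}
\newcommand{\nn}{\mathrm n}
\newcommand{\ppb}{^{\perp_B}}
\newcommand{\wV}{\widetilde{\mathcal V}}
\newcommand{\wP}{\widetilde P}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
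\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Spectral flow of restrictions]{On the spectral flow of restrictions\\ to arbitrary closed subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a path of symmetric Fredholm forms on a Hilbert space and a family of closed subspaces, we express the spectral flow of the path through the spectral flows of its restrictions to the subspaces and to their orthogonal complements with respect to the forms. The subspaces may have infinite codimension and the restrictions need not be Fredholm: the formula holds whenever its terms are defined. It contains the finite codimensional formula of Benevieri and Piccione, and it shows that the latter remains true as long as its terms are finite along the path. As an application we compute the spectral flow of a periodic semi-Riemannian geodesic from a maximal negative distribution.
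\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In strongly indefinite variational problems the Morse index of a critical point is infinite, and differences of Morse indices are replaced by the \emph{spectral flow} of a path of Hessians (see \cite{Ab,FPR}). Imposing a constraint amounts to restricting the Hessians to a subspace, so one needs to know how the spectral flow changes under restriction. The model is the identity
\begin{equation}\label{eq:finite}
\nn_-(B)=\nn_-(B|_\VV)+\nn_-(B|_\WW)+\dim(\VV\cap\WW)-\dim(\VV\cap\Ker B),
\end{equation}
where $B$ is a symmetric form on a finite dimensional space, $\nn_-$ is the Morse index, $\VV$ is any subspace and $\WW=\VV\ppb$ is its $B$-orthogonal complement.

Benevieri and Piccione \cite[Theorem~4.4]{BP} proved the analogue of \eqref{eq:finite} for the spectral flow when $\VV$ has \emph{finite codimension} and the forms are compact perturbations of a fixed symmetry. They also discussed continuous families of such subspaces. Vit\'orio \cite{Vi} gave a short proof for arbitrary continuous paths of Fredholm forms and a fixed subspace of finite codimension, and applied it to symplectic reduction. Related formulas for the relative Morse index are in \cite{Zhu,HWY}. In infinite codimension, the results we are aware of concern special positions of the subspace. The spectral flow is additive over decompositions that are orthogonal for all the forms of the path (see for instance \cite{HW}), and Piccione, Portaluri and Tausk \cite[Proposition~2.5]{PPT} compute a relative index from a subspace commensurable with the negative eigenspace.

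Two difficulties appear for a general family $\VV_t$. First, the complements $\WW_t=\VV_t^{\perp_{B_t}}$ are infinite dimensional and they jump, even if $\VV_t$ is constant, so that $B_t|_{\WW_t}$ is not a continuous path in the usual sense. Second, $B_t|_{\VV_t}$ need not be Fredholm. In that case $\VV_t+\WW_t$ may fail to be closed and $\VV_t\cap\WW_t$ may be infinite dimensional, and no splitting of the space is available.

The purpose of this paper is to prove the analogue of \eqref{eq:finite} in this generality. Following Phillips \cite{Ph2}, we attach an integer $\delta$, the net change of dimension, to every family of closed subspaces which is continuous modulo compact operators. The spectral flow of a restriction is minus the value of $\delta$ on its negative eigenspaces. Our main result (Theorem~\ref{thm:main}) states that, for a path $B$ of Fredholm forms and \emph{any} family of closed subspaces,
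\begin{equation}\label{eq:intro}
\spfl(B)=\spfl(B|_\VV)+\spfl(B|_\WW)-\delta(\VV\cap\WW)+\big[\dim(\VV_t\cap\Ker B_t)\big]_a^b
\end{equation}
whenever the terms are defined. Moreover, if the spectral decomposition of $B|_\VV$ is continuous modulo compact operators, then so is that of $B|_\WW$, and all the terms are automatically defined. This covers every continuous family on which the forms are Fredholm (Corollary~\ref{cor:fred}). It also shows that the formula of \cite{BP} holds unchanged whenever its terms are finite along the path (Corollary~\ref{cor:BP}). We determine exactly when $\spfl(B)-\spfl(B|_\VV)$ depends only on the endpoints (Proposition~\ref{prop:loops}), and we show that \eqref{eq:intro} is false if the forms $B_t$ themselves are not Fredholm (Example~\ref{ex:nonfred}).

The proof rests on a statement about a single form. For every closed subspace $\VV$, identity \eqref{eq:finite} is the count of dimensions in an exact sequence of Hilbert spaces (Theorem~\ref{thm:exact}). To obtain this sequence we show that the singularities at zero of the resolvents of $B|_\VV$ and $B|_\WW$ cancel each other (Lemma~\ref{lem:resolvent}). The same cancellation makes the sum of the two sign operators continuous, although neither of them is continuous in general.

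Section~\ref{sec:prelim} collects the facts we need on $B$-orthogonal complements. Section~\ref{sec:pairs} deals with relative dimension and contains the resolvent estimate and the exact sequence. The formula for the spectral flow, its consequences and its limits are in Section~\ref{sec:sf}. In Section~\ref{sec:geo} we apply it to periodic geodesics, using a moving subspace of infinite dimension and codimension. Results of \cite{BP} are numbered as in the arXiv version.

\section{Preliminaries. Restrictions of a Fredholm form}\label{sec:prelim}

Let $\HH$ be a real, separable, infinite dimensional Hilbert space with a fixed inner product. The orthogonal projection onto a closed subspace $\EE$ is denoted by $P_\EE$. The \emph{essential norm} $\|L\|_e$ of a bounded operator is its distance from the compact operators, that is, the norm of its class in the Calkin algebra.

Let $B=\langle T\cdot,\cdot\rangle$ be a bounded symmetric form, and let $\EE$ be a closed subspace. The restriction $B|_\EE$ is represented by $P_\EE T|_\EE$. We write
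\[
\EE=\EE^-\oplus\EE^0\oplus\EE^+
\]
for the spectral subspaces of this operator relative to $(-\infty,0)$, $\{0\}$ and $(0,\infty)$. They are orthogonal and $B$-orthogonal. The form is negative definite on $\EE^-$ and positive definite on $\EE^+$, though in general not uniformly. We call $\EE^-$ the \emph{negative eigenspace} of $B|_\EE$, and we set $\nn_\pm(B|_\EE)=\dim\EE^\pm$.

\medskip
\noindent\textbf{Standing assumption.} Unless otherwise stated, $T$ is Fredholm, $\NN=\Ker T=\Ker B$, $\VV$ is an arbitrary closed subspace, and $\WW=\VV\ppb=(T\VV)^\perp$. We put
\[
P=P_\VV,\qquad Q=P_\WW,\qquad A=PTP,\qquad D=QTQ,
\]
and we denote by $P_-,P_0,P_+$ and $Q_-,Q_0,Q_+$ the projections onto $\VV^-,\VV^0,\VV^+$ and $\WW^-,\WW^0,\WW^+$. With $\sgn0=0$, we have $\sgn A=P_+-P_-$ and $\sgn D=Q_+-Q_-$.

\begin{lem}\label{lem:basic}
The following statements hold.
\begin{enumerate}
\item $PTQ=QTP=0$, $\ \WW^\perp=T\VV$ and $\WW\ppb=\VV+\NN$.
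\item $\VV^0=\VV\cap\WW$ and $\WW^0=\VV^0+\NN$.
\item $B|_\VV$ is Fredholm if and only if $B|_\WW$ is Fredholm.
\end{enumerate}
\end{lem}

\begin{proof}
The first identities in (1) and (2) restate the definition of $\WW$. A Fredholm operator maps closed subspaces to closed subspaces. Hence $\WW^\perp=T\VV$, and $\WW\ppb=T^{-1}(\WW^\perp)=\VV+\NN$. Since $\NN\subseteq\WW$, we get $\WW^0=\WW\cap(\VV+\NN)=\VV^0+\NN$.

If $B|_\VV$ is not Fredholm, there is a weakly null sequence of unit vectors $v_n\in\VV$ with $PTv_n\to0$. The operator $PT=(TP)^*$ has closed image and kernel $\WW$, so $v_n-Qv_n\to0$. Then $w_n=Qv_n$ is weakly null, $\|w_n\|\to1$, and $QTw_n=QT(w_n-v_n)\to0$. Thus $B|_\WW$ is not Fredholm. For the converse, apply this argument to $\WW$, and recall that $\VV$ has finite codimension in $\WW\ppb$.
\end{proof}

We shall reduce several questions to the case $\NN\subseteq\VV$. This requires some care, because a finite rank perturbation of a non-Fredholm operator can change its negative spectral projection by a noncompact operator. We use a variant of the standard Hilbert--Schmidt estimate for the Sylvester equation (compare \cite{BDM}).

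\begin{lem}\label{lem:sylv}
Let $C$ and $\Delta$ be bounded nonnegative self-adjoint operators on Hilbert spaces $\GG_1$ and $\GG_2$, with $\Delta$ injective. Let $X,Y:\GG_2\to\GG_1$ be bounded operators such that $Y$ has finite rank and $CX+X\Delta=Y\Delta$. Then $X$ is a Hilbert--Schmidt operator.
\end{lem}

\begin{proof}
For $\varepsilon>0$, let $X_\varepsilon,Y_\varepsilon,\Delta_\varepsilon$ be the restrictions to the spectral subspace of $\Delta$ relative to $[\varepsilon,\infty)$. Differentiating $e^{-sC}X_\varepsilon e^{-s\Delta_\varepsilon}$ in $s$ gives
\[
X_\varepsilon=\int_0^\infty e^{-sC}Y_\varepsilon\Delta_\varepsilon e^{-s\Delta_\varepsilon}\,\mathrm ds .
\]
The integral converges in the Hilbert--Schmidt norm $\|\cdot\|_2$. Taking the Hilbert--Schmidt product of $CX_\varepsilon\Delta_\varepsilon^{-1}+X_\varepsilon=Y_\varepsilon$ with $X_\varepsilon$, we find
\[
\|C^{1/2}X_\varepsilon\Delta_\varepsilon^{-1/2}\|_2^2+\|X_\varepsilon\|_2^2\le\|Y\|_2\|X_\varepsilon\|_2 .
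\]
So $\|X_\varepsilon\|_2\le\|Y\|_2$ for all $\varepsilon$. As $\Delta$ is injective, the spectral subspaces above have dense union, and $\|X\|_2\le\|Y\|_2$.
\end{proof}

\begin{lem}\label{lem:kernel}
Let $\wV=\VV+\NN$, and denote by $\wP,\wP_\pm,\wP_0$ the projections onto $\wV,\wV^\pm,\wV^0$. Then $\wP_\pm-P_\pm$ is compact, and $\wP_-|_{\VV^-}:\VV^-\to\wV^-$ is Fredholm of index zero.
\end{lem}

\begin{proof}
Let $\rho:\wV\to\wV$ be the projection onto $\VV$ along a complement of $\VV\cap\NN$ in $\NN$. Then $B(x,y)=B(\rho x,\rho y)$ on $\wV$, and $Y=\rho^*-I$ has finite rank. If $\widetilde A$ represents $B|_{\wV}$, it follows that
\[
\widetilde Av=\rho^*Av=Av+YAv,\qquad v\in\VV .
\]
Put $X=\wP_+|_{\VV^-}$, $C=\widetilde A|_{\wV^+}$ and $\Delta=-A|_{\VV^-}$. Applying $\wP_+$ to the last identity gives $CX+X\Delta=-\wP_+Y\Delta$. By Lemma~\ref{lem:sylv}, $\wP_+P_-$ is compact. Replacing $B$ with $-B$, we see that $\wP_-P_+$ is compact too.

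Now $\wV\ppb=\WW$, so $\wV^0=\VV^0+\NN$. Thus $\wP-P$ and $\wP_0-P_0$ have finite rank, and $\wP_-P_0=0$. Therefore
\[
\wP_-(I-P_-)=\wP_-(\wP-P)+\wP_-P_+,\qquad (I-\wP_-)P_-=(\wP_0-P_0)P_-+\wP_+P_-
\]
are compact, and so is their difference $\wP_--P_-$. The same argument applies to $\wP_+-P_+$.

In particular, $\wP_-|_{\VV^-}:\VV^-\to\wV^-$ is Fredholm. It is injective, since $B$ is negative definite on $\VV^-$ and nonnegative on $\wV^0\oplus\wV^+$. Its adjoint $P_-|_{\wV^-}$ differs by a finite rank operator from $P_-\rho|_{\wV^-}$, which is injective for the same reason. So the operator and its adjoint both have index $\le0$, and the index vanishes.
\end{proof}

\begin{rem}\label{rem:split}
If $\NN\subseteq\VV$, then $\VV=\VV_1\oplus\NN$ and $\WW=\WW_1\oplus\NN$, with $\VV_1,\WW_1\subseteq\NN^\perp$. The operator $T$ is invertible on $\NN^\perp$, and $\WW_1$ is the $B$-orthogonal complement of $\VV_1$ in that space. The operators $A$ and $D$ vanish on $\NN$, and on $\NN^\perp$ they are the operators associated with $\VV_1$ and $\WW_1$.
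\end{rem}

\section{Relative dimension and negative eigenspaces}\label{sec:pairs}

\subsection{Essentially continuous families of subspaces}
The material of this subsection is a reformulation of known facts on the index of a pair of projections \cite{ASS} and of Phillips' use of that index \cite{Ph2}. The proofs are short and we include them.

\begin{lem}\label{lem:pair}
If $\|P_\EE-P_\FF\|_e<\frac12$, then $P_\FF|_\EE:\EE\to\FF$ is Fredholm. Its index is the relative dimension
\[
\dim(\EE,\FF)=\dim(\EE\cap\FF^\perp)-\dim(\EE^\perp\cap\FF)=-\dim(\FF,\EE).
\]
If $\EE_1,\EE_2,\EE_3$ satisfy this condition pairwise, then $\dim(\EE_1,\EE_3)=\dim(\EE_1,\EE_2)+\dim(\EE_2,\EE_3)$.
\end{lem}

\begin{proof}
Write $P_i=P_{\EE_i}$. The operator
\[
P_1P_3P_2P_1-P_1=P_1(P_3-P_1)P_2P_1+P_1(P_2-P_1)P_1
\]
has essential norm less than $1$. Hence the composition of the projections $\EE_1\to\EE_2\to\EE_3\to\EE_1$ is Fredholm of index zero. With $\EE_3=\EE_2$, this shows that $\EE\to\FF\to\EE$ and $\FF\to\EE\to\FF$ are Fredholm, so that $P_\FF|_\EE$ is Fredholm. Its kernel is $\EE\cap\FF^\perp$ and the kernel of its adjoint is $\EE^\perp\cap\FF$. The last claim follows from the additivity of the index.
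\end{proof}

A family of bounded operators $L_t$, $t\in[a,b]$, is \emph{essentially continuous} if $\|L_t-L_s\|_e\to0$ as $t\to s$, for every $s$. Sums, products and continuous functions of self-adjoint operators preserve this property. A family $\EE=\{\EE_t\}$ of closed subspaces is called \emph{continuous} if $P_{\EE_t}$ is norm continuous, and \emph{essentially continuous} if $P_{\EE_t}$ is essentially continuous. We write $[f(t)]_a^b=f(b)-f(a)$.

\begin{defin}
The \emph{dimension flow} of an essentially continuous family $\EE$ is
\[
\delta(\EE)=\sum_{i=1}^m\dim(\EE_{t_i},\EE_{t_{i-1}}),
\]
where $a=t_0<\dots<t_m=b$ is a partition such that $\|P_{\EE_t}-P_{\EE_s}\|_e<\frac12$ for all $s,t$ in the same subinterval.
\end{defin}

By Lemma~\ref{lem:pair} the sum does not change under refinement. So it is independent of the partition, and additive by concatenation.

\begin{lem}\label{lem:flow}
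Let $\EE$ and $\FF$ be essentially continuous families in Hilbert spaces $\GG_1$ and $\GG_2$.
\begin{enumerate}
\item If $\EE$ is continuous, then $\delta(\EE)=0$.
\item If one $\EE_t$ is finite dimensional, then all of them are, and $\delta(\EE)=[\dim\EE_t]_a^b$.
\item If $L_t:\GG_1\to\GG_2$ is essentially continuous and $\Lambda_t=P_{\FF_t}L_t|_{\EE_t}:\EE_t\to\FF_t$ is Fredholm for all $t$, then $[\ind\Lambda_t]_a^b=\delta(\EE)-\delta(\FF)$.
\item $\delta(\EE\oplus\FF)=\delta(\EE)+\delta(\FF)$, both for external direct sums and for orthogonal sums in the same space.
\end{enumerate}
\end{lem}

\begin{proof}
If $\|P_{\EE_t}-P_{\EE_s}\|<1$, then $P_{\EE_s}|_{\EE_t}$ is an isomorphism onto $\EE_s$. This gives (1). The continuous function $\|P_{\EE_t}\|_e$ takes only the values $0$ and $1$, which gives (2).

For (3), fix $s$. As $t\to s$, the operator $P_{\FF_s}\Lambda_tP_{\EE_t}|_{\EE_s}:\EE_s\to\FF_s$ tends to $\Lambda_s$ in the essential norm. So for $t$ near $s$ the two operators have the same index, that is,
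\[
\ind\Lambda_t-\ind\Lambda_s=\dim(\EE_t,\EE_s)-\dim(\FF_t,\FF_s).
\]
Thus $\ind\Lambda_t-\delta(\EE|_{[a,t]})+\delta(\FF|_{[a,t]})$ is locally constant in $t$, and (3) follows.

Statement (4) is clear for external sums. For orthogonal sums, apply (3) to the map $(x,y)\mapsto x+y$.
\end{proof}

\subsection{Cancellation of resolvents}
For $y,\eta>0$, define $g_\eta(\lambda)=\frac2\pi\arctan(\lambda/\eta)$ and
\begin{align*}
R(y)&=A(A^2+y^2)^{-1}+D(D^2+y^2)^{-1},\\
\Sigma_\eta&=\sgn A+\sgn D-g_\eta(A)-g_\eta(D).
\end{align*}
Each summand of $R(y)$ can have norm of order $1/y$, but we shall see that the sum stays bounded. For invertible $T$, put
\[
\kappa=2\|T^{-1}\|+\|T\|\,\|T^{-1}\|^2 .
\]
For any Fredholm $T$, let $\kappa_e$ be the same expression computed for the class of $T$ in the Calkin algebra.

\begin{lem}\label{lem:resolvent}
If $T$ is invertible, then for all $y,\eta>0$
\[
\|R(y)\|\le\kappa,\qquad\|\Sigma_\eta\|\le\kappa\eta,\qquad\|\Sigma_\eta\|_e\le\kappa_e\eta .
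\]
\end{lem}

\begin{proof}
We may complexify $\HH$. Since $\WW^\perp=T\VV$, the image of $T^{-1}(I-Q)$ lies in $\VV$. Likewise the image of $T^{-1}(I-P)$ lies in $\WW$. Hence $P(I-Q)=PT\cdot PT^{-1}(I-Q)$ and $Q(I-P)=QT\cdot QT^{-1}(I-P)$. Taking adjoints in the second identity, we obtain
\begin{equation}\label{eq:factor}
P(I-Q)=AT^{-1}(I-Q),\qquad (I-P)Q=(I-P)T^{-1}D .
\end{equation}
Next, expanding and using $PTQ=QTP=0$, we get $P(I-Q)T(I-P)Q=-APQ-PQD$. By \eqref{eq:factor} this becomes
\begin{equation}\label{eq:anti}
APQ+PQD=-AED,\qquad E=T^{-1}(I-Q)T(I-P)T^{-1}.
\end{equation}

Let $r=(A+iy)^{-1}$, $r'=(D-iy)^{-1}$ and $S=rP+Qr'$. Then $R(y)=\frac12(S+S^*)$. Write
\[
S=rP(I-Q)+(I-P)Qr'+(rPQ+PQr'),
\]
and observe that the terms in $iy$ cancel in
\[
rPQ+PQr'=r\big(PQ(D-iy)+(A+iy)PQ\big)r'=r(APQ+PQD)r'.
\]
By \eqref{eq:factor} and \eqref{eq:anti},
\[
S=(rA)\,T^{-1}(I-Q)+(I-P)T^{-1}(Dr')-(rA)\,E\,(Dr').
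\]
Since $\|rA\|\le1$ and $\|Dr'\|\le1$, we conclude that $\|R(y)\|\le\kappa$ and $\|R(y)\|_e\le\kappa_e$.

For every real $\lambda$,
\[
\frac2\pi\int_0^\eta\frac{\lambda}{\lambda^2+y^2}\,\mathrm dy=\sgn\lambda-g_\eta(\lambda).
\]
By the spectral theorem, $\frac2\pi\int_\varepsilon^\eta R(y)\,\mathrm dy$ converges strongly to $\Sigma_\eta$ as $\varepsilon\to0$. The convergence is in norm, because $R$ is bounded and norm continuous on $(0,\infty)$. Both estimates for $\Sigma_\eta$ follow.
\end{proof}

\begin{cor}\label{cor:sign}
For every Fredholm $T$ and every closed subspace $\VV$, one has $\|\Sigma_\eta\|_e\le\kappa_e\eta$.
\end{cor}

\begin{proof}
Replace $\VV$ with $\VV+\NN$. This does not affect $D$. It changes $A$ by a finite rank operator, hence $g_\eta(A)$ by a compact one. By Lemma~\ref{lem:kernel} it changes $\sgn A$ by a compact operator as well. So we may assume $\NN\subseteq\VV$, and then Remark~\ref{rem:split} reduces the claim to Lemma~\ref{lem:resolvent}.
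\end{proof}

\subsection{An exact sequence of negative eigenspaces}
We can now prove the central result of this section. Let $\VV^-\oplus\VV^0\oplus\WW^-$ be the external direct sum, and define
\[
\Lambda:\VV^-\oplus\VV^0\oplus\WW^-\longrightarrow\HH^-,\qquad\Lambda(v,z,w)=P_{\HH^-}(v+z+w).
\]

\begin{teo}\label{thm:exact}
Let $B$ be a symmetric Fredholm form, let $\VV$ be any closed subspace, and let $\WW=\VV\ppb$. Then the sequence
\[
0\longrightarrow\VV\cap\Ker B\longrightarrow\VV^-\oplus(\VV\cap\WW)\oplus\WW^-\overset{\Lambda}{\longrightarrow}\HH^-\longrightarrow0
\]
is exact, the first map being $z\mapsto(0,z,0)$. In particular, $\Lambda$ is Fredholm of index $\dim(\VV\cap\Ker B)$.
\end{teo}

\begin{proof}
\emph{Step 1: the kernel.} For $x=v+z+w$ we have
\begin{equation}\label{eq:nonpos}
B(x,x)=B(v,v)+B(w,w)\le0 .
\end{equation}
If $\Lambda(v,z,w)=0$, then $x\in\NN\oplus\HH^+$, so $B(x,x)\ge0$. This forces $v=w=0$ and then $z\in\NN$. Conversely, $\VV\cap\NN\subseteq\VV^0$, and $\Lambda$ vanishes on it.

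\smallskip
\emph{Step 2: if $T$ is invertible, $\Lambda$ is bounded below.} Write $x=x_-+x_+$ with $x_\pm\in\HH^\pm$. By \eqref{eq:nonpos}, $\|x_+\|^2\le\|T\|\,\|T^{-1}\|\,\|x_-\|^2$. So it suffices to show that $(v,z,w)\mapsto v+z+w$ is bounded below.

If it is not, there are $u_n\in\VV^-\oplus\VV^0$ and unit vectors $w_n\in\WW^-$ with $u_n-w_n\to0$. Then
\[
Au_n=PT(u_n-w_n)\to0,\qquad Dw_n=QT(w_n-u_n)\to0 .
\]
Fix $\eta<1/\kappa$. Since $|g_\eta(\lambda)|\le|\lambda|/\eta$, both $g_\eta(A)w_n$ and $g_\eta(D)w_n$ tend to $0$. Moreover $\langle(\sgn D)w_n,w_n\rangle=-1$, while
\[
\langle(\sgn A)w_n,w_n\rangle=\langle(\sgn A)u_n,u_n\rangle+o(1)\le o(1).
\]
Thus $\limsup\langle\Sigma_\eta w_n,w_n\rangle\le-1$. This contradicts $\|\Sigma_\eta\|\le\kappa\eta<1$.

\smallskip
\emph{Step 3: if $T$ is invertible, $\Lambda$ is onto.} By Step 2 the image is closed. Let $\xi\in\HH^-$ be orthogonal to it, so that $\xi$ is orthogonal to $\VV^-$, $\VV^0$ and $\WW^-$. Orthogonality to $\VV^-$ and $\WW^-$ gives
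\begin{equation}\label{eq:Rpos}
\langle R(y)\xi,\xi\rangle\ge0\qquad\text{for all }y>0 .
\end{equation}
Orthogonality to $\VV^0=\VV\cap\WW$ means that $\xi$ is in the closure of $\WW^\perp+\VV^\perp=T(\VV+\WW)$.

Let $\zeta=T(v+w)$, with $v\in\VV$ and $w\in\WW$. Then $P\zeta=Av$ and $Q\zeta=Dw$, so
\[
\langle R(y)\zeta,\zeta\rangle=\langle A^3(A^2+y^2)^{-1}v,v\rangle+\langle D^3(D^2+y^2)^{-1}w,w\rangle .
\]
As $y\to0$, this tends to $B(v,v)+B(w,w)=B(v+w,v+w)=\langle T^{-1}\zeta,\zeta\rangle$. The operators $R(y)$ are uniformly bounded by Lemma~\ref{lem:resolvent}, so the limit relation extends to the closure of $T(\VV+\WW)$. From \eqref{eq:Rpos} we get $\langle T^{-1}\xi,\xi\rangle\ge0$. Since $\xi\in\HH^-$, this implies $\xi=0$.

\smallskip
\emph{Step 4: the general case.} Let $\widetilde\Lambda$ be the map associated with $\wV=\VV+\NN$, whose $B$-orthogonal complement is again $\WW$. By Remark~\ref{rem:split} and the previous steps, $\widetilde\Lambda$ is onto and has kernel $\NN$. So its index is $\dim\NN$. Consider
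\[
J:\VV^-\oplus\VV^0\oplus\WW^-\to\wV^-\oplus\wV^0\oplus\WW^-,\qquad J(v,z,w)=(\wP_-v,z,w).
\]
We have $\wV^0=\VV^0+\NN$ and $\VV^0\cap\NN=\VV\cap\NN$. By Lemma~\ref{lem:kernel}, $J$ is Fredholm of index $\dim(\VV\cap\NN)-\dim\NN$, and $\widetilde\Lambda J-\Lambda$ is compact. Therefore $\Lambda$ is Fredholm of index $\dim(\VV\cap\NN)$. By Step 1 this is the dimension of its kernel, so $\Lambda$ is onto.
\end{proof}

\begin{rem}
When $\VV$ has finite codimension, the value of $\ind\Lambda$ is equivalent to \cite[Proposition~3.18]{BP}. When $T$ is invertible, the theorem says that $\VV^-+\VV^0+\WW^-$ is a maximal nonpositive subspace of the Krein space $(\HH,B)$. In the special case $T^2=I$, this can also be read off from Halmos' normal form \cite{Ha} for the pair $(\VV,\HH^-)$.
\end{rem}

\section{The spectral flow of restrictions}\label{sec:sf}

\subsection{Spectral flow over a family of subspaces}
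From now on $B_t=\langle T_t\cdot,\cdot\rangle$, $t\in[a,b]$, is a path of symmetric Fredholm forms. We only require $T_t$ to be essentially continuous. Let $\VV=\{\VV_t\}$ be a family of closed subspaces. The objects of Section~\ref{sec:prelim} now depend on $t$; in particular $\WW_t=\VV_t^{\perp_{B_t}}$.

The family $\WW$ is not continuous in general, even if $B$ and $\VV$ are. For instance, if $T_t$ acts as $t$ on a fixed line $\VV$ and as the identity on $\VV^\perp$, then $\WW_t=\VV^\perp$ for $t\ne0$, and $\WW_0=\HH$. This is why we use the following definition, modelled on \cite{Ph2}. It makes sense for any family of bounded symmetric forms.

\begin{defin}\label{def:sf}
If $\VV^-=\{\VV_t^-\}$ is essentially continuous, the \emph{spectral flow} of $B$ restricted to $\VV$ is
\[
\spfl(B|_\VV)=-\delta(\VV^-).
\]
We write $\spfl(B)=\spfl(B|_\HH)$. The restriction $B|_\VV$ is \emph{admissible} if $\VV^-$, $\VV^0$ and $\VV^+$ are all essentially continuous.
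\end{defin}

If the Morse indices are finite, Lemma~\ref{lem:flow}(2) gives $\spfl(B|_\VV)=-[\nn_-(B_t|_{\VV_t})]_a^b$. For non-Fredholm restrictions of infinite index, the definition refers to the fixed inner product of $\HH$. Our results hold for each choice of the inner product, but we do not claim that the individual terms are then independent of that choice.

\begin{lem}\label{lem:classical}
Suppose that $\VV$ is essentially continuous and that every $B_t|_{\VV_t}$ is Fredholm. Then $B|_\VV$ is admissible; in particular, $\spfl(B)$ is always defined. If $T_t$ and $P_t$ are norm continuous, then $\spfl(B|_\VV)$ is the usual spectral flow, in the sense of \cite{Ph1} and \cite[Section~4]{BP}.
\end{lem}

\begin{proof}
The operators $\widehat A_t=A_t+I-P_t$ are Fredholm and essentially continuous, with negative eigenspaces $\VV_t^-$. Their inverses in the Calkin algebra are bounded on $[a,b]$, so their essential spectra avoid a fixed interval $[-\mu,\mu]$. Let $f$ be a continuous function equal to $1$ on $(-\infty,-\mu]$ and to $0$ on $[\mu,\infty)$. Then $P_{\VV_t^-}-f(\widehat A_t)$ has finite rank, so $\VV^-$ is essentially continuous. Since $\VV_t^0$ is finite dimensional, $B|_\VV$ is admissible.

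Assume now norm continuity, and let first $\VV_t=\HH$. In \cite{Ph1} one chooses a partition of $[a,b]$ and numbers $a_i>0$ such that, on $[t_{i-1},t_i]$, the points $\pm a_i$ are not in the spectrum of $T_t$ and $\chi_{[-a_i,a_i]}(T_t)$ has finite rank. The spectral flow is the sum of the numbers $[\rk\chi_{[0,a_i]}(T_t)]_{t_{i-1}}^{t_i}$. On $[t_{i-1},t_i]$ we have
\[
\HH=\HH_t^-\oplus\Imm\chi_{[0,a_i]}(T_t)\oplus\Imm\chi_{(a_i,\infty)}(T_t),
\]
and the last summand is continuous. By Lemma~\ref{lem:flow}, that sum equals $-\delta(\HH^-)$.

For a continuous family $\VV$, there is a continuous path of orthogonal operators $\Psi_t$ carrying $\VV_t$ onto a fixed subspace $\VV_\star$ \cite[Proposition~4.12]{BP}. The usual spectral flow is then that of $\Psi_tA_t\Psi_t^*|_{\VV_\star}$. The negative eigenspaces of this path are $\Psi_t\VV_t^-$, and by Lemma~\ref{lem:flow}(3) they have the same dimension flow as $\VV^-$.
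\end{proof}

\begin{lem}\label{lem:cont}
If $\VV$ is essentially continuous, then so are the family $\WW$ and the operators $\sgn A_t+\sgn D_t$.
\end{lem}

\begin{proof}
The operator $T_t|_{\VV_t}$ has closed image and finite dimensional kernel. Hence $G_t=P_tT_t^2P_t+I-P_t$ is self-adjoint and Fredholm. Let $G_t^\dagger$ be its inverse on $(\Ker G_t)^\perp$, extended by zero. The class of $G_t^\dagger$ in the Calkin algebra is the inverse of the class of $G_t$, so $G_t^\dagger$ is essentially continuous. The orthogonal projection onto $T_t\VV_t$ is
\[
I-Q_t=T_tP_tG_t^\dagger P_tT_t ,
\]
and this proves the first claim.

It follows that $g_\eta(A_t)+g_\eta(D_t)$ is essentially continuous for each $\eta>0$. The constants $\kappa_e$ of the operators $T_t$ are bounded on $[a,b]$. By Corollary~\ref{cor:sign}, as $\eta\to0$ these families converge to $\sgn A_t+\sgn D_t$ in the essential norm, uniformly in $t$. The limit is therefore essentially continuous.
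\end{proof}

\subsection{The restriction formula}
We come to the main result of the paper.

\begin{teo}\label{thm:main}
Let $B_t$, $t\in[a,b]$, be an essentially continuous path of symmetric Fredholm forms on $\HH$. Let $\VV=\{\VV_t\}$ be any family of closed subspaces, and let $\WW_t=\VV_t^{\perp_{B_t}}$.
\begin{enumerate}
\item If the terms $\spfl(B|_\VV)$, $\spfl(B|_\WW)$ and $\delta(\VV\cap\WW)$ are defined, then
\begin{equation}\label{eq:main}
\spfl(B)=\spfl(B|_\VV)+\spfl(B|_\WW)-\delta(\VV\cap\WW)+\big[\dim(\VV_t\cap\Ker B_t)\big]_a^b .
\end{equation}
\item $B|_\VV$ is admissible if and only if $B|_\WW$ is admissible. In this case the three terms are defined and \eqref{eq:main} holds.
\end{enumerate}
\end{teo}

\begin{proof}
The hypothesis in (1) means that $\VV^-$, $\WW^-$ and $\VV^0=\VV\cap\WW$ are essentially continuous. By Lemma~\ref{lem:classical}, so is $\HH^-$. Apply Lemma~\ref{lem:flow}(3) with
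\[
\EE_t=\VV_t^-\oplus\VV_t^0\oplus\WW_t^-\subseteq\HH^3,\qquad\FF_t=\HH_t^-,\qquad L_t(v,z,w)=v+z+w .
\]
The resulting operators $\Lambda_t$ are those of Theorem~\ref{thm:exact}. Hence
\[
\big[\dim(\VV_t\cap\Ker B_t)\big]_a^b=\delta(\VV^-)+\delta(\VV^0)+\delta(\WW^-)-\delta(\HH^-),
\]
which is \eqref{eq:main}.

For (2), we first note that if either restriction is admissible, then $\VV$ is essentially continuous. This is clear if $B|_\VV$ is admissible. If $B|_\WW$ is admissible, then $\WW$ is essentially continuous. By Lemma~\ref{lem:cont} so is $\WW_t^{\perp_{B_t}}=\VV_t+\NN_t$, whose projection differs from $P_t$ by a finite rank operator.

Thus in both cases $P$, $Q$ and $\sgn A+\sgn D$ are essentially continuous in $t$, by Lemma~\ref{lem:cont}. Also, $Q_0-P_0$ has finite rank for every $t$, by Lemma~\ref{lem:basic}(2). The identities
\[
2P_\pm=P-P_0\pm\sgn A,\qquad 2Q_\pm=Q-Q_0\pm\sgn D
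\]
now show that $P_-,P_0,P_+$ are essentially continuous if and only if $Q_-,Q_0,Q_+$ are.
\end{proof}

In the Fredholm case, no hypothesis on the spectral subspaces is needed.

\begin{cor}\label{cor:fred}
Let $\VV$ be a continuous, or essentially continuous, family of closed subspaces of any dimension and codimension, such that every $B_t|_{\VV_t}$ is Fredholm. Then every $B_t|_{\WW_t}$ is Fredholm, and
\[
\spfl(B)=\spfl(B|_\VV)+\spfl(B|_\WW)-\big[\dim(\VV_t\cap\WW_t)-\dim(\VV_t\cap\Ker B_t)\big]_a^b .
\]
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:main} with Lemmas~\ref{lem:basic}(3), \ref{lem:classical} and \ref{lem:flow}(2).
\end{proof}

The next statement is the formula of \cite[Theorem~4.4]{BP} and \cite{Vi}, with finite codimension replaced by finiteness of the terms. The restriction is not assumed to be Fredholm.

\begin{cor}\label{cor:BP}
Let $\VV$ be essentially continuous, and suppose that
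\[
m(t)=\nn_-(B_t|_{\WW_t})+\dim(\VV_t\cap\WW_t)-\dim(\VV_t\cap\Ker B_t)
\]
is finite for all $t$. Then $B|_\VV$ is admissible, and $\spfl(B)-\spfl(B|_\VV)=m(a)-m(b)$.
\end{cor}

\begin{proof}
The family $\WW$ is essentially continuous by Lemma~\ref{lem:cont}, and $\WW_t^-$ and $\WW_t^0$ are finite dimensional. So $B|_\WW$ is admissible. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:flow}(2).
\end{proof}

Restrictions with infinite dimensional kernel arise from Lagrange multipliers.

\begin{example}
Let $q_t$ be a continuous path of bounded symmetric forms on a Hilbert space $\GG_1$, and let $C_t:\GG_1\to\GG_2$ be a continuous path of bounded operators. Assume that the forms
\[
B_t\big((x,\lambda),(x',\lambda')\big)=q_t(x,x')+\langle C_tx,\lambda'\rangle+\langle C_tx',\lambda\rangle
\]
on $\GG_1\oplus\GG_2$ are Fredholm. They vanish on $\VV=0\oplus\GG_2$, so $B|_\VV$ is admissible. Here $\WW_t=\Ker C_t\oplus\GG_2$, $\ \VV\cap\WW_t=\VV$ and $\VV\cap\Ker B_t=0\oplus\Ker C_t^*$. Formula \eqref{eq:main} gives
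\[
\spfl(B)=\spfl(q|_{\Ker C})+\big[\dim\Ker C_t^*\big]_a^b .
\]
This is the bordered Hessian rule for the spectral flow, with possibly infinitely many constraints and with $C_t$ not necessarily surjective.
\end{example}

\subsection{On the sharpness of the formula}
In finite codimension the difference $\spfl(B)-\spfl(B|_\VV)$ depends only on the endpoints; equivalently, it vanishes on loops. We can say exactly when this remains true.

\begin{prop}\label{prop:loops}
Let $B_\star$ be a Fredholm form and $\VV$ a fixed closed subspace such that $B_\star|_\VV$ is Fredholm. Let $\WW_\star=\VV^{\perp_{B_\star}}$. Consider the continuous loops $B$ of Fredholm forms, based at $B_\star$, whose restrictions to $\VV$ are Fredholm.
\begin{enumerate}
\item If $\nn_-(B_\star|_{\WW_\star})$ or $\nn_+(B_\star|_{\WW_\star})$ is finite, then $\spfl(B)=\spfl(B|_\VV)$ for all these loops.
\item Otherwise, $\spfl(B)-\spfl(B|_\VV)$ takes every integer value.
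\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:classical} and Theorem~\ref{thm:main}, $\WW^-$ is essentially continuous. If it is finite dimensional at the base point, then it is so for all $t$, and Corollary~\ref{cor:BP} gives (1). If $\nn_+$ is finite instead, apply this to $-B$. On a loop both spectral flows change sign, by Lemma~\ref{lem:flow}.

For (2), let $\UU=\WW_\star^-\oplus\WW_\star^+$. By Lemma~\ref{lem:basic}(3), $B_\star|_\UU$ is represented by an invertible operator. Hence $\HH$ is the topological direct sum of $\UU$ and $\UU'=\UU^{\perp_{B_\star}}$, and $\VV\subseteq\UU'$. The form $B_\star|_\UU$ is strongly indefinite, so it is the base point of a loop of Fredholm forms on $\UU$ with any prescribed spectral flow $j$ (see \cite{Ph1,FPR}). Let $B$ be the direct sum of this loop and the constant form $B_\star|_{\UU'}$. Then $B|_\VV$ is constant, while $\spfl(B)=j$ by additivity and invariance under cogredience.
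\end{proof}

Although Theorem~\ref{thm:main} does not ask the restrictions to be Fredholm, this property cannot be dropped for $B$.

\begin{example}\label{ex:nonfred}
Let $K$ be a positive injective compact operator, and let $T_t=-K$ for all $t$. Choose a continuous path of unit vectors $u_t$ with $u_a\notin\Imm K$ and $u_b\in\Imm K$, and put $\VV_t=u_t^\perp$. Then $\WW_t=K^{-1}(\R u_t)$ has dimension at most one, with $\dim\WW_a=0$ and $\dim\WW_b=1$. The form is negative definite. So $B$, $B|_\VV$ and $B|_\WW$ are all admissible, and $\VV_t\cap\WW_t=\Ker B_t=0$. However, $\spfl(B)=\spfl(B|_\VV)=0$ and $\spfl(B|_\WW)=-1$, so \eqref{eq:main} fails.
\end{example}

\begin{rem}
Some condition on $B|_\VV$ is needed merely to speak of its spectral flow. Every path $A_t$ of bounded self-adjoint operators is the restriction to the first factor of the invertible path $\left(\begin{smallmatrix}A_t&I\\ I&0\end{smallmatrix}\right)$. Since the space of such operators is convex, the spectral flow has no homotopy invariant extension to all its paths.
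\end{rem}

\section{An application to periodic semi-Riemannian geodesics}\label{sec:geo}

\subsection{The spectral flow of a periodic geodesic}
Let $(M,g)$ be a semi-Riemannian manifold of dimension $n$ and index $k$. Let $\gamma:[0,1]\to M$ be a periodic geodesic that carries a smooth periodic orthonormal frame. In the frame, $g$ becomes the form $G=(-I_k)\oplus I_{n-k}$ on $\R^n$. The periodic vector fields of class $H^1$ along $\gamma$ become the elements of $\HH=H^1_{\mathrm{per}}([0,1],\R^n)$.

In \cite[Section~5]{BP} the spectral flow $\spfl(\gamma)$ is defined as $\spfl(B)$, for a continuous path $B_t$, $t\in[0,1]$, of Fredholm forms on $\HH$. We only need the following properties of this path:
\begin{itemize}
\item $B_0(X,Y)=\int_0^1G(X',Y')\,\mathrm dr$;
\item $B_t-B_0$ is represented by a compact operator;
\item $B_1$ is the index form $I_\gamma$, whose kernel is the space $\mathcal J^{\mathrm{per}}_\gamma$ of periodic Jacobi fields.
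\end{itemize}

\subsection{Computation by a maximal negative distribution}
Let $\mathcal D$ be a smooth periodic family of $k$-dimensional subspaces along $\gamma$ on which $g$ is negative definite. Let $\Ss\subseteq\HH$ be the space of periodic $H^1$ sections of $\mathcal D$, and let $\KK$ be its $I_\gamma$-orthogonal complement. These spaces come from the index theorem of Piccione and Tausk \cite{PT} for geodesic segments; see \cite{GPP} for its degenerate case. Corollary~\ref{cor:fred} gives a periodic counterpart, without any nondegeneracy assumption.

\begin{teo}
The integers $\nn_+(I_\gamma|_\Ss)$ and $\nn_-(I_\gamma|_\KK)$ are finite, and
\begin{equation}\label{eq:geo}
\spfl(\gamma)=\nn_+(I_\gamma|_\Ss)-\nn_-(I_\gamma|_\KK)+\dim\big(\Ss\cap\mathcal J^{\mathrm{per}}_\gamma\big)-k .
\end{equation}
\end{teo}

\begin{proof}
In the frame, $\mathcal D_r$ is the graph of a linear map $c(r):\R^k\to\R^{n-k}$ with $\|c(r)\|<1$, and $c$ is smooth and periodic. Put
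\[
\VV_t=\big\{(f,t\,cf):f\in H^1_{\mathrm{per}}([0,1],\R^k)\big\}.
\]
This is the image of $\VV_0$ under the continuous path of automorphisms $(f,h)\mapsto(f,h+t\,cf)$ of $\HH$. So $\VV$ is a continuous family, with $\VV_1=\Ss$ and $\WW_1=\KK$. Up to a form represented by a compact operator, $B_t|_{\VV_t}$ is
\[
f\longmapsto-|f(0)|^2-\int_0^1\big(|f'|^2-t^2|cf'|^2\big)\,\mathrm dr ,
\]
which is uniformly negative definite. Hence $B_t|_{\VV_t}$ is Fredholm and $\VV_t^+$ is finite dimensional. Since $B_0\le0$ on $\VV_0$ and $\delta(\VV)=0$, Lemma~\ref{lem:flow} gives
\[
\spfl(B|_\VV)=\delta(\VV^+)+\delta(\VV^0)=\nn_+(I_\gamma|_\Ss)+\big[\dim(\VV_t\cap\WW_t)\big]_0^1 .
\]

The space $\WW_0$ consists of the pairs $(f,h)$ with $f$ constant, and $B_0\ge0$ on it. By Theorem~\ref{thm:main} the family $\WW^-$ is essentially continuous, and it vanishes at $t=0$. So it is finite dimensional for all $t$, and $\spfl(B|_\WW)=-\nn_-(I_\gamma|_\KK)$.

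Finally, $\VV_0\cap\Ker B_0$ is the $k$-dimensional space of constant maps into $\R^k$. Substituting in Corollary~\ref{cor:fred}, the terms $\dim(\VV_t\cap\WW_t)$ cancel and we obtain \eqref{eq:geo}.
\end{proof}

The right hand side of \eqref{eq:geo} does not involve the frame. This gives another proof, which does not use the Maslov index, of the frame independence of $\spfl(\gamma)$ established in \cite[Theorem~5.6]{BP}. It also shows that the right hand side does not depend on $\mathcal D$.

\begin{thebibliography}{99}

\bibitem{Ab} A. Abbondandolo, \emph{Morse theory for Hamiltonian systems}, Chapman \& Hall/CRC Res. Notes Math. 425, 2001.

\bibitem{ASS} J. Avron, R. Seiler, B. Simon, \emph{The index of a pair of projections}, J. Funct. Anal. 120 (1994), 220--237.

\bibitem{BP} P. Benevieri, P. Piccione, \emph{On a formula for the spectral flow and its applications}, Math. Nachr. 283 (2010), 659--685; arXiv:0801.4102.

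\bibitem{BDM} R. Bhatia, C. Davis, A. McIntosh, \emph{Perturbation of spectral subspaces and solution of linear operator equations}, Linear Algebra Appl. 52/53 (1983), 45--67.

\bibitem{FPR} P. M. Fitzpatrick, J. Pejsachowicz, L. Recht, \emph{Spectral flow and bifurcation of critical points of strongly-indefinite functionals. Part I}, J. Funct. Anal. 162 (1999), 52--95.

\bibitem{GPP} R. Giamb\`o, P. Piccione, A. Portaluri, \emph{On the Maslov index of symplectic paths that are not transversal to the Maslov cycle. Semi-Riemannian index theorems in the degenerate case}, arXiv:math/0306187.

\bibitem{Ha} P. R. Halmos, \emph{Two subspaces}, Trans. Amer. Math. Soc. 144 (1969), 381--389.

\bibitem{HW} X. Hu, L. Wu, \emph{Decomposition of spectral flow and Bott-type iteration formula}, arXiv:1808.04268.

\bibitem{HWY} X. Hu, L. Wu, R. Yang, \emph{Morse index theorem of Lagrangian systems and stability of brake orbit}, arXiv:1805.02018.

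\bibitem{Ph1} J. Phillips, \emph{Self-adjoint Fredholm operators and spectral flow}, Canad. Math. Bull. 39 (1996), 460--467.

\bibitem{Ph2} J. Phillips, \emph{Spectral flow in type I and II factors: a new approach}, Fields Inst. Commun. 17 (1997), 137--153.

\bibitem{PPT} P. Piccione, A. Portaluri, D. V. Tausk, \emph{Spectral flow, Maslov index and bifurcation of semi-Riemannian geodesics}, Ann. Global Anal. Geom. 25 (2004), 121--149; arXiv:math/0211091.

\bibitem{PT} P. Piccione, D. V. Tausk, \emph{The Morse index theorem in semi-Riemannian geometry}, Topology 41 (2002), 1123--1159.

\bibitem{Vi} H. Vit\'orio, \emph{The spectral flow of a restriction to a subspace and the Maslov indices in a symplectic reduction}, arXiv:2410.06930.

\bibitem{Zhu} C. Zhu, \emph{The Morse index theorem for regular Lagrangian systems}, arXiv:math/0109117.

\end{thebibliography}

\end{document}
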